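\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A single stability test and geodesic limits]{A single stability test and geodesic limits for abelian Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

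\begin{abstract}
Badran, Guaraco and Halavati showed that stable abelian Higgs fields of bounded energy on a three-manifold concentrate along immersed geodesics. We give a simpler proof of their theorem, including its discrepancy and curvature estimates. One family of test pairs controls the discrepancy and the bending of the magnetic field lines at the same time. The argument also gives rates of convergence.
\end{abstract}

\maketitle

\subsection*{AI usage statement}
This paper, including its proofs, was produced by the language model Claude. It has not been checked by a human reader.

\section{Introduction}

For the Allen--Cahn equation, stability rules out junctions in the limit interface \cite{Tonegawa,TW}. This paper concerns the same question in codimension two. Let $\Omega$ be an open subset of a smooth oriented Riemannian three-manifold $(M,g)$. For a section $u$ of a Hermitian line bundle over $\Omega$ and a unitary connection $\nabla$ with real curvature $F$, the self-dual abelian Higgs energy is
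\begin{equation}\label{eq:energy}
E_\eps(u,\nabla)\coloneqq\frac12\int_\Omega e_\eps\,d\vol_g,\qquad
e_\eps\coloneqq|\nabla u|^2+\eps^2|F|^2+\frac{(1-|u|^2)^2}{4\eps^2}.
\end{equation}
A critical point is \emph{stable} if the second variation is nonnegative on compactly supported variations.

Given critical points with $\eps_k\to0$, a \emph{limit varifold} is a stationary integral one-varifold $V$ in $\Omega$ such that $e_{\eps_k}\,d\vol_g\rightharpoonup2\pi\|V\|$ along a subsequence. These are the varifolds supplied by the compactness theorem of Pigati and Stern \cite[Theorem~1.1]{PS}. We use only this defining property.

We identify vectors with one-forms through $g$. The discrepancy, the magnetic direction and the stress-energy tensor are
\begin{equation*}
\xi_\eps\coloneqq\eps|F|-\frac{1-|u|^2}{2\eps},\qquad
\nu\coloneqq\frac{*F}{|F|},\qquad
T_\eps\coloneqq e_\eps g-2S-2\eps^2F^\top F.
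\end{equation*}
Here $S(X,Y)=\langle\nabla_Xu,\nabla_Yu\rangle$, and $\nu$ is extended to $\{F=0\}$ as an arbitrary measurable unit field. Fix $b_0\in(0,1)$ and a smooth nondecreasing $t\colon[0,\infty)\to[0,1]$ with $t=0$ near $0$ and $t=1$ on $[b_0,\infty)$. With $\chi(s)=t(s)/s$, the modified Jacobian defines the divergence-free field
\begin{equation}\label{eq:q}
q_\eps\coloneqq*\Big(F+d\big(\chi(|u|^2)\langle\nabla u,iu\rangle\big)\Big).
\end{equation}

\begin{theoremA}
Let $\eps_k\to0$, and let $(u_k,\nabla_k)$ be smooth stable critical points of $E_{\eps_k}$ in $\Omega$ with $|u_k|\leq1$ and $E_{\eps_k}(u_k,\nabla_k)\leq\Lambda$. For each $\Omega'\Subset\Omega$ there are $C,r_0>0$, depending only on $\Lambda$, $t$, the domains and their geometry, with the following properties.
\begin{enumerate}
\item For large $k$, $\|\eps_k^{-1}\xi_{\eps_k}\|_{L^1(\Omega')}\leq C\eps_k^{1/2}$.
\item For large $k$, $\|T_{\eps_k}-e_{\eps_k}\nu_k\otimes\nu_k\|_{L^1(\Omega')}\leq C\eps_k^{1/4}$. If $B_{2r}(x)\subset\Omega'$ is a normal ball and $0<2r<r_0$, then
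\begin{equation}\label{eq:turning limit}
\limsup_{k\to\infty}\int_{B_r(x)}|\nabla_{q_{\eps_k}}\nu_k|\,d\vol_g\leq C\sqrt r,
\end{equation}
where the integrand is taken to be zero on $\{q_{\eps_k}=0\}$.
\item Near each point of $\Omega$, every limit varifold is a finite sum, with positive integer multiplicities, of smooth geodesic arcs without interior endpoints. The arcs may intersect.
\end{enumerate}
When $\Omega=M$ is closed, every limit varifold is a finite sum of closed immersed geodesics with positive integer multiplicities.
\end{theoremA}

With convergence to zero in place of the two rates, this is the main theorem of Badran, Guaraco and Halavati \cite{BGH}. We obtain it from Theorem~\ref{thm:discrepancy}, Proposition~\ref{prop:stress} and Theorem~\ref{thm:main}.

The proof in \cite{BGH} builds on Badran's classification of entire stable solutions \cite{Badran}, which introduced the test pairs
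\[
(i\nabla_Xu,-BX),\qquad B=|F|(g-\nu\otimes\nu).
\]
Jin \cite{Jin} used the same pairs on the round three-sphere. In \cite{BGH} they are compared with the translation pairs, and then coupled to a third, scalar family through the Cauchy--Schwarz inequality for the second variation. A coercivity lemma and a separate estimate for $\xi_\eps^+$ complete the discrepancy bound. The curvature bound needs another application of stability. The argument rests on interior versions of the monotonicity formula, the sharp pointwise estimates and the compactness theorem of \cite{PS}.

Our main observation is that one can put the discrepancy into the test pair. Write $w=\eps^{-1}\xi_\eps$ and replace $-B$ by $-B+\lambda wg$. The quantity $\eps^2|dw|^2+|u|^2w^2$ then enters the averaged second variation with coefficient $3\lambda^2-4\lambda$. The gauge term, which also has a favourable sign, becomes $\nabla_{*F}\nu+(\lambda-1)dw$. For $\lambda=1$ the coefficient is negative and the gauge term is exactly the bending of the field lines. One pointwise identity therefore gives
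\begin{equation}\label{eq:intro}
\int_{\Omega'}\big(\eps^2|dw|^2+|u|^2w^2+\eps^2|\nabla_{*F}\nu|^2\big)\,d\vol_g\leq C.
\end{equation}
This is our only use of stability.

The second observation is that the weight $|u|^2$ in \eqref{eq:intro} need not be removed. Sobolev's inequality bounds $w$ in $L^{3/2}$, which together with exponential decay gives (1). The turning estimate follows by Cauchy--Schwarz in the weighted norm itself. Linear energy growth is then needed only in the limit, where it holds for any stationary varifold. Thus the coercivity lemma, the splitting of $\xi_\eps$ by sign, monotonicity at positive $\eps$ and the sharp pointwise estimates all drop out. From \cite{PS} we need only pointwise identities for critical points.

Several ideas are taken from earlier work. Averaging over the fields of an isometric embedding goes back to Lawson and Simons \cite{LS} and is used in \cite{BGH}. Modified Jacobians come from Ginzburg--Landau theory, see \cite{BBO}, and decay away from the vortices is modelled on \cite[Section~5]{PS}. From \cite{BGH} we keep the algebraic estimate \eqref{eq:algebra}, the interpolation giving a uniform bound for $w$, the defect inequality and its test function, the use of a primitive of $\chi$ to find the mass of $q_\eps$, and the odd test functions at a vertex. All of these steps are proved below.

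\begin{remark}
Crossings cannot be excluded from (3); see the example in \cite[Section~1]{BGH}. We do not claim that our rates are optimal. The proof in \cite{BGH} also yields an unweighted $L^2$ bound for $w$, which is not part of Theorem~A and which we bypass.
\end{remark}

\section{Preliminaries and the stability inequality}

From now on $(u,\nabla)$ is one of the pairs in Theorem~A, and we usually omit $k$ and $\eps$ from the notation. Inner products are real, $\Delta=-\nabla^*\nabla$, and integrals are taken against $d\vol_g$ unless another measure is shown. The constants $C,c>0$, and those implicit in $O(\cdot)$, depend on $\Lambda$, $t$, the metric, and fixed interior domains and cutoffs. We assume that $\eps$ is small in terms of these data. An estimate proved for every $\Omega'\Subset\Omega$ will be applied on slightly larger domains without comment.

Set
\begin{equation*}
h\coloneqq\tfrac12(1-|u|^2),\quad m\coloneqq\eps^{-2}h,\quad b\coloneqq*F,\quad f\coloneqq|b|,\quad w\coloneqq\eps^{-1}\xi_\eps=f-m.
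\end{equation*}
Then $e=|\nabla u|^2+\eps^2(f^2+m^2)$, and
\begin{equation}\label{eq:trivial}
0\leq h\leq\tfrac12,\qquad h^2\leq\eps^2e,\qquad \eps^2w^2\leq e,\qquad |dh|\leq|u||\nabla u|.
\end{equation}

\subsection{Pointwise identities}
Let $K(X,Y)\coloneqq2\langle i\nabla_Xu,\nabla_Yu\rangle$ and $\kappa\coloneqq*K$, so that $|\kappa|\leq|\nabla u|^2$. By \cite[Sections~2--4]{PS}, a critical point satisfies $\div b=0$, $\div T=0$ and
\begin{equation}\label{eq:field}
\Delta h=\eps^2\Delta m=|u|^2m-|\nabla u|^2,\qquad
\eps^2\Delta b=|u|^2b-\kappa+\eps^2\Ric(b).
\end{equation}
We shall use three Bochner identities:
\begin{align}
|\nabla\nabla u|^2+(\eps^{-2}|u|^2-m)|\nabla u|^2&=\tfrac12\Delta|\nabla u|^2+2\langle b,\kappa\rangle+O(e),\label{eq:B1}\\
\eps^2|\nabla b|^2+|u|^2f^2&=\tfrac12\Delta(\eps^2f^2)+\langle b,\kappa\rangle+O(e),\label{eq:B2}\\
\eps^2\langle dm,dv\rangle+|u|^2mv&=\div(v\,dh)+v|\nabla u|^2.\label{eq:B3}
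\end{align}
The first is in \cite[Section~3]{PS}, and the other two follow from \eqref{eq:field}. The $O(e)$ terms are Ricci terms, and $v$ is any locally Lipschitz function.

The function $f$ and the tensor $b\otimes\nu$ are locally Lipschitz. Their derivatives, as well as $\nabla b$ and $\Delta b$, vanish almost everywhere on $\{b=0\}$. We set $\nabla\nu=0$ on that set. Then, almost everywhere in $\Omega$,
\begin{equation}\label{eq:polar}
\begin{gathered}
|\nabla b|^2=|df|^2+f^2|\nabla\nu|^2,\qquad
|\nabla(b\otimes\nu)|^2=2|\nabla b|^2-|df|^2,\\
\div(b\otimes\nu)=\nabla_b\nu.
\end{gathered}
\end{equation}

Take an oriented orthonormal frame whose third vector is $\nu$. Since $\langle\kappa,\nu\rangle=2\langle i\nabla_1u,\nabla_2u\rangle$, we have
\begin{equation}\label{eq:D}
D\coloneqq|\nabla u|^2-\langle\kappa,\nu\rangle=|\nabla_\nu u|^2+|\nabla_1u+i\nabla_2u|^2.
\end{equation}
With $P\coloneqq g-\nu\otimes\nu$, it follows that
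\begin{equation}\label{eq:algebra}
\big|2S-|\nabla u|^2P\big|+\big|\kappa-|\nabla u|^2\nu\big|+\big|2|dh|^2-|u|^2|\nabla u|^2\big|\leq C|\nabla u|\sqrt D.
\end{equation}
Indeed, each of the three differences is quadratic in $(\nabla_1u,\nabla_2u,\nabla_3u)$, with bounded coefficients, and vanishes on triples of the form $(z,iz,0)$. By \eqref{eq:D}, the distance from $\nabla u$ to $(\nabla_1u,i\nabla_1u,0)$ is $\sqrt D$.

\subsection{The test pairs}
The second variation along $(u+s\phi,\nabla-is\Phi)$ is
\begin{equation*}
\int|\nabla\phi-i\Phi u|^2-2\langle\nabla_\Phi u,i\phi\rangle+\eps^2|d\Phi|^2+\eps^{-2}\langle u,\phi\rangle^2-m|\phi|^2.
\end{equation*}
Let $G\coloneqq\div\Phi-\eps^{-2}\langle iu,\phi\rangle$. Add $\eps^2\int G^2$ to this expression, integrate the term $-2\langle\nabla_\Phi\phi,iu\rangle$ by parts, and use $\int|d\Phi|^2+(\div\Phi)^2=\int|\nabla\Phi|^2+\Ric(\Phi,\Phi)$. Stability becomes
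\begin{equation}\label{eq:stability}
\begin{split}
\eps^2\int G^2\leq\int\Big(&|\nabla\phi|^2+(\eps^{-2}|u|^2-m)|\phi|^2+4\langle i\nabla_\Phi u,\phi\rangle\\
&+\eps^2|\nabla\Phi|^2+|u|^2|\Phi|^2+\eps^2\Ric(\Phi,\Phi)\Big).
\end{split}
\end{equation}
By density, this holds for all compactly supported Lipschitz pairs.

Choose an isometric embedding $\iota\colon M\to\R^N$ \cite{Nash}, and let $X_a$ be the gradient of $\iota^a$. Then $\sum_aX_a\otimes X_a=g$. Also $\sum_aX_a\otimes\nabla_YX_a=0$ for every $Y$, because the second fundamental form is normal to $M$. Let $\sigma$ be a locally Lipschitz one-form with values in a bundle with a metric connection. The two relations give
\[
\sum_a|\sigma(X_a)|^2=|\sigma|^2,\qquad\sum_a|\nabla(\sigma(X_a))|^2=|\nabla\sigma|^2+O(|\sigma|^2).
\]
For $\zeta\in C_c^\infty(\Omega)$ we have $\int|\nabla(\zeta\sigma)|^2=\int\zeta^2|\nabla\sigma|^2-\zeta\Delta\zeta\,|\sigma|^2$, and hence
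\begin{equation}\label{eq:average}
\sum_a\int|\nabla(\zeta\sigma(X_a))|^2=\int\zeta^2|\nabla\sigma|^2+O\Big(\int_\Omega|\sigma|^2\Big).
\end{equation}

\begin{proposition}\label{prop:key}
For every $\Omega'\Subset\Omega$,
\begin{equation}\label{eq:key}
\int_{\Omega'}\big(\eps^2|dw|^2+|u|^2w^2+\eps^2|\nabla_b\nu|^2\big)\leq C.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $\Omega'$. We test \eqref{eq:stability} with
\begin{equation*}
\phi_a=i\zeta\nabla_{X_a}u,\qquad\Phi_a=\zeta AX_a,\qquad\text{where}\quad A\coloneqq b\otimes\nu-mg.
\end{equation*}
The tensor $A$ is symmetric and $\eps^2|A|^2\leq Ce$. Since $\div A=\nabla_b\nu-dm$ and $\langle iu,\phi_a\rangle=-\zeta\,dh(X_a)$, the corresponding gauge terms are
\[
G_a=\zeta\langle\nabla_b\nu,X_a\rangle+O(|A|).
\]
Sum over $a$, and apply \eqref{eq:average} to $\sigma=\nabla u$ and $\sigma=\eps A$. The energy bound absorbs the errors, and we get
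\begin{equation}\label{eq:summed}
\frac12\int\zeta^2\eps^2|\nabla_b\nu|^2\leq C+\int\zeta^2I,
\end{equation}
where
\[
I\coloneqq|\nabla\nabla u|^2+(\eps^{-2}|u|^2-m)|\nabla u|^2+\eps^2|\nabla A|^2+|u|^2|A|^2+4\langle A,S\rangle.
\]

We compute $I$ pointwise. The trace of $b\otimes\nu$ is $f=m+w$, so \eqref{eq:polar} gives
\begin{align*}
|A|^2&=f^2-2fm+3m^2=2f^2-w^2-4mw,\\
|\nabla A|^2&=2|\nabla b|^2-|df|^2-2\langle df,dm\rangle+3|dm|^2=2|\nabla b|^2-|dw|^2-4\langle dm,dw\rangle,\\
\langle A,S\rangle&=f|\nabla_\nu u|^2-m|\nabla u|^2.
\end{align*}
Substitute these into $I$, and use \eqref{eq:B1}, \eqref{eq:B2}, and \eqref{eq:B3} with $v=w$. The terms $\langle b,\kappa\rangle$, $w|\nabla u|^2$ and $\langle A,S\rangle$ add up to
\[
4\big(\langle b,\kappa\rangle-w|\nabla u|^2+f|\nabla_\nu u|^2-m|\nabla u|^2\big)=-4f\big(D-|\nabla_\nu u|^2\big).
\]
Therefore
\begin{equation}\label{eq:identity}
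\begin{split}
I={}&-\eps^2|dw|^2-|u|^2w^2-4f\big(D-|\nabla_\nu u|^2\big)\\
&+\Delta\big(\tfrac12|\nabla u|^2+\eps^2f^2\big)-4\div(w\,dh)+O(e).
\end{split}
\end{equation}

The third term is nonpositive by \eqref{eq:D}. After multiplication by $\zeta^2$ and integration, the Laplacian and the $O(e)$ term contribute at most $C$. Finally, $|dh|\leq|u||\nabla u|$ gives
\[
-4\int\zeta^2\div(w\,dh)=8\int\zeta w\langle d\zeta,dh\rangle\leq\frac12\int\zeta^2|u|^2w^2+32\int|d\zeta|^2|\nabla u|^2.
\]
Inserting \eqref{eq:identity} into \eqref{eq:summed} proves \eqref{eq:key}.
\end{proof}

\section{Decay of the discrepancy}

Standard elliptic estimates now convert \eqref{eq:key} into smallness of $w$.

\begin{theorem}\label{thm:discrepancy}
For every $\Omega'\Subset\Omega$,
\begin{equation*}
\sup_{\Omega'}e\leq C\eps^{-2},\qquad\sup_{\Omega'}|\eps^2w|\leq C\eps^{1/3},\qquad\|w\|_{L^1(\Omega')}\leq C\eps^{1/2}.
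\end{equation*}
\end{theorem}

\begin{proof}
By \eqref{eq:key} and \eqref{eq:trivial}, $\eps w$ is bounded in $H^1_{\mathrm{loc}}$, and hence in $L^6_{\mathrm{loc}}$. Write $w=|u|^2w+2hw$. The first summand is bounded in $L^2_{\mathrm{loc}}$, and $\|hw\|_{L^{3/2}}\leq\|h\|_{L^2}\|w\|_{L^6}$ with $\|h\|_{L^2}\leq C\eps$. Thus
\begin{equation}\label{eq:Lp}
\|w\|_{L^6(\Omega')}\leq C\eps^{-1},\qquad\|w\|_{L^{3/2}(\Omega')}\leq C.
\end{equation}

\medskip

We first bound $e$. Add \eqref{eq:B1}, \eqref{eq:B2}, and \eqref{eq:B3} with $v=m$. Since $|\kappa|\leq|\nabla u|^2$ and $\eps^{-2}|u|^2=\eps^{-2}-2m$, we obtain
\begin{equation}\label{eq:bochner}
\tfrac12\Delta e\geq(\eps^{-2}-4m-3f-C)\,e.
\end{equation}
In particular, $\Delta e\geq-C(\eps^{-2}+|w|)e$. When $B_\eps(x)$ is rescaled to unit size, the coefficient becomes $C(1+\eps^2|w|)$, which is bounded in $L^6$ by \eqref{eq:Lp}. A nonnegative subsolution with such a coefficient is bounded on the half ball by a constant times its integral \cite[Theorem~4.1]{HL}. Scaling back,
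\begin{equation}\label{eq:mean}
e(x)\leq C\eps^{-3}\int_{B_\eps(x)}e\qquad\text{for }x\in\Omega'.
\end{equation}
Testing $|\nabla u|^2=|u|^2m-\Delta h$ with a cutoff on $B_{2\eps}(x)$ gives $\int_{B_\eps(x)}|\nabla u|^2\leq C\eps$. By \eqref{eq:Lp} and H\"older's inequality, the integral of $\eps^2(f^2+m^2)\leq\eps^2(3m^2+2w^2)$ over $B_\eps(x)$ is also at most $C\eps$. Hence $e\leq C\eps^{-2}$.

\medskip

We now have $|b|\leq C\eps^{-2}$ and, by \eqref{eq:field}, $|\Delta b|\leq C\eps^{-4}$. The interior gradient estimate on balls of radius $\eps$ gives $|\nabla b|\leq C\eps^{-3}$. Also $|dm|\leq\eps^{-2}|\nabla u|\leq C\eps^{-3}$, so $|dw|\leq C\eps^{-3}$. Let $x\in\Omega'$ and $\ell=|w(x)|\leq C\eps^{-2}$. Then $|w|\geq\ell/2$ on a ball of radius $c\ell\eps^3$, and \eqref{eq:Lp} yields $\ell^9\eps^9\leq C\eps^{-6}$. This says that $\eps^2\ell\leq C\eps^{1/3}$.

\medskip

For the $L^1$ bound, let $\rho=\eps^{5/6}$, let $\delta>0$ be a small constant, and set
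\[
U\coloneqq\Big\{x\in\Omega':\int_{B_{2\rho}(x)}e>\delta\eps\Big\}.
\]
By Fubini's theorem, $\vol_g(U)\leq C\rho^3/(\delta\eps)=C\delta^{-1}\eps^{3/2}$. If $x\in\Omega'\setminus U$, then \eqref{eq:mean} gives $\eps^2e\leq C\delta$ on $B_\rho(x)$. Fix $\delta$ so small that $4m+3f\leq5\eps^{-1}\sqrt e\leq\frac14\eps^{-2}$ there. Then \eqref{eq:bochner} gives $\Delta e\geq\eps^{-2}e$ on $B_\rho(x)$. The function
\[
\beta\coloneqq C\eps^{-2}\exp\Big(\frac{\dist(\cdot,x)^2-\rho^2}{4\eps\rho}\Big)
\]
dominates $e$ on $\partial B_\rho(x)$ and satisfies $\Delta\beta\leq\big(\frac1{4\eps^2}+\frac C{\eps\rho}\big)\beta\leq\eps^{-2}\beta$ inside. By the maximum principle,
\[
|w(x)|^2\leq\eps^{-2}e(x)\leq C\eps^{-4}\exp\big(-\tfrac14\eps^{-1/6}\big)\leq C\eps^2.
\]
Combining this with \eqref{eq:Lp},
\[
\|w\|_{L^1(\Omega')}\leq\vol_g(U)^{1/3}\|w\|_{L^{3/2}(\Omega')}+C\eps\leq C\eps^{1/2}.\qedhere
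\]
\end{proof}

\section{Consequences for the limit}

The current $j=\langle\nabla u,iu\rangle$ satisfies $dj=K-|u|^2F$ and $d|u|^2\wedge j=|u|^2K$. Thus \eqref{eq:q} reads
\begin{equation}\label{eq:q formula}
q=(1-t)b+t'\kappa,
\end{equation}
where $t$, $\chi$ and their derivatives are evaluated at $|u|^2$. We compare $q$ with $\alpha\nu$, where
\[
\alpha\coloneqq(1-t)m+t'|\nabla u|^2\geq0.
\]
Both $q$ and $\alpha$ vanish outside the core $Z\coloneqq\{|u|^2\leq b_0\}$. Since $\eps^2f=h+\eps^2w$, Theorem~\ref{thm:discrepancy} gives
\begin{equation}\label{eq:core}
h\geq c\quad\text{and}\quad\eps^2f\geq c\qquad\text{on }Z\cap\Omega'.
\end{equation}
In particular, $\nu$ is smooth near $Z\cap\Omega'$. On $Z$ we also have $f+m\leq Ch(f+m)\leq Ce$, so $|q|+\alpha\leq Ce$ everywhere.

\begin{proposition}[Turning estimate]\label{prop:turning}
If $\Omega'\Subset\Omega$ and $B_{2r}(x)\subset\Omega'$ is a normal ball, then
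\[
\int_{B_r(x)}|\nabla_q\nu|\leq C\Big(1+\frac\eps r\Big)\Big(\int_{B_{2r}(x)}e\Big)^{1/2}+C\eps,
\]
with $C$ independent of the ball.
\end{proposition}

\begin{proposition}[Direction and mass]\label{prop:stress}
For every $\Omega'\Subset\Omega$,
\[
\|T-e\,\nu\otimes\nu\|_{L^1(\Omega')}+\|q-\alpha\nu\|_{L^1(\Omega')}\leq C\eps^{1/4}.
\]
Moreover, $\int(\alpha-e)\theta\to0$ as $\eps\to0$ for every $\theta\in C_c^0(\Omega)$.
\end{proposition}

Before proving these propositions, we use them to finish Theorem~A. We need three classical facts about a stationary one-varifold $W$ in $\Omega$.
\begin{enumerate}
\item[(a)] For $x\in\Omega'\Subset\Omega$, the ratio $\exp(Cs)\,s^{-1}\|W\|(B_s(x))$ is nondecreasing for $0<s\leq r_0$, where $C$ and $r_0$ depend only on the domains and the metric \cite[\S5.1]{Allard}.
\item[(b)] If $\|W\|$ has positive density $\|W\|$-almost everywhere, then $W$ is rectifiable, and so is determined by $\|W\|$ \cite[\S5.5]{Allard}.
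\item[(c)] If $W$ is integral, then near each point of its support it is a finite sum of geodesic segments issuing from that point, with positive integer multiplicities \cite[Section~3]{AA}.
\end{enumerate}

\begin{theorem}\label{thm:main}
Estimate \eqref{eq:turning limit} holds. Every limit varifold $V$ is locally a finite sum of geodesic arcs without interior endpoints, with positive integer multiplicities. If $\Omega=M$ is closed, then $V$ is a finite sum of closed immersed geodesics with positive integer multiplicities.
\end{theorem}

\begin{proof}
Define varifolds $V_\eps$ of uniformly bounded mass by
\[
V_\eps(\Theta)\coloneqq\frac1{2\pi}\int e\,\Theta(x,\nu(x)),
\]
where $\Theta(x,v)$ is continuous and compactly supported on the unit tangent bundle of $\Omega$, and even in $v$. Since $\div T=0$, Proposition~\ref{prop:stress} gives
\[
2\pi\,\delta V_\eps(X)=\int\langle e\,\nu\otimes\nu-T,\nabla X\rangle\longrightarrow0
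\]
for every smooth compactly supported vector field $X$. So every subsequential limit $W$ of $V_\eps$ is stationary. Applying (a) to these limits, we get
\begin{equation}\label{eq:growth}
\limsup_{\eps\to0}\int_{B_{2r}(x)}e\leq Cr\qquad(x\in\Omega',\ 0<2r<r_0).
\end{equation}
Together with Proposition~\ref{prop:turning}, this proves \eqref{eq:turning limit}.

Now pass to a subsequence defining a limit varifold $V$. Every limit $W$ of $V_\eps$ has $\|W\|=\|V\|$, so (b) shows that $V_\eps\to V$.

Fix $x_0$ in the support of $V$. By (c), in a small normal ball about $x_0$ the varifold consists of arms $s\mapsto\exp_{x_0}(sv_i)$, with distinct unit vectors $v_i$ and multiplicities $n_i$. Trivialise $TM$ over this ball by radial parallel transport, and let $a$ be a smooth odd function on the unit sphere of $T_{x_0}M$. For small $r$, let $0\leq\eta\leq1$ be a smooth radial cutoff, supported in $B_r(x_0)$ and equal to one near $x_0$.

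By \eqref{eq:core}, the field $\eta\,a(\nu)q$ is smooth. Its divergence has integral zero, and $\div q=0$. Hence
\[
\Big|\int a(\nu)\,d\eta(q)\Big|=\Big|\int\eta\,d(a\circ\nu)(q)\Big|\leq C_a\int_{B_r(x_0)}\big(|\nabla_q\nu|+|q|\big),
\]
where the term $|q|$ accounts for the connection coefficients of the trivialisation. By \eqref{eq:turning limit}, \eqref{eq:growth} and $|q|\leq Ce$,
\begin{equation}\label{eq:vertex}
\limsup_{\eps\to0}\Big|\int a(\nu)\,d\eta(q)\Big|\leq C_a\sqrt r,
\end{equation}
with $C_a$ independent of $r$.

To find the limit on the left, set $\Theta(x,v)=a(v)\,d\eta_x(v)$ and $\theta(x)=\Theta(x,\partial_r)$, where $\partial_r$ is the unit radial field. Both functions are continuous, since $d\eta=0$ near $x_0$. The function $\Theta$ is even in $v$, and it agrees with $\theta$ on the tangent lines of the arms. Therefore
\[
\int\alpha\,|\Theta(x,\nu)-\theta|\leq CV_\eps(|\Theta-\theta|)\longrightarrow CV(|\Theta-\theta|)=0.
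\]
Proposition~\ref{prop:stress} now gives
\[
\int a(\nu)\,d\eta(q)=\int\alpha\,\Theta(x,\nu)+o(1)=\int e\,\theta+o(1)\longrightarrow2\pi\int\theta\,d\|V\|.
\]
On the $i$th arm, $\theta=a(v_i)\,\partial_r\eta$ has integral $-a(v_i)$. Letting $r\to0$ in \eqref{eq:vertex}, we conclude that
\[
\sum_in_i\,a(v_i)=0.
\]
Given an arm $v_l$, choose $a$ with $a(v_l)=1$ and $a(v_i)=0$ whenever $v_i\neq\pm v_l$. The last identity says that $-v_l$ is also an arm and has multiplicity $n_l$. Two opposite arms form a smooth geodesic through $x_0$, which proves the local statement.

If $\Omega=M$ is closed, then $V$ is a finite graph. Continuing a directed edge straight through its endpoint permutes the directed edges and preserves multiplicities. Each cycle of this permutation is a closed geodesic of constant multiplicity, and these geodesics exhaust $V$.
\end{proof}

\subsection{The defect inequality}

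Both propositions follow by testing one inequality for the defect
\[
\mathcal S\coloneqq D+\eps^2f|\nabla\nu|^2\geq0.
\]

\begin{lemma}\label{lem:defect}
For $\Omega'\Subset\Omega$ and every nonnegative $\psi\in C_c^\infty(\Omega')$,
\begin{equation}\label{eq:defect}
\int\psi\,\mathcal S\leq-\int\big(\eps^2\langle dw,d\psi\rangle+|u|^2w\psi\big)+C\eps^2\int\psi f,
\end{equation}
where $C$ is a bound for $|\Ric|$ on $\Omega'$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:turning}]
On $Z\cap\Omega'$, the component of $q$ along $\nu$ has size at most $Ce\leq C\eps^{-2}\leq Cf$. By \eqref{eq:q formula} and \eqref{eq:algebra}, the orthogonal component has size at most $C|\nabla u|\sqrt D\leq C\eps^{-1}\sqrt D$. Using both lower bounds in \eqref{eq:core}, we find
\[
|\nabla_q\nu|\leq C|\nabla_b\nu|+C\eps^{-1}\sqrt D\,|\nabla\nu|\leq Ch|\nabla_b\nu|+C\eps^{-1}h\,\mathcal S.
\]
The resulting bound holds trivially off $Z$. Write $\mathcal E=\int_{B_{2r}(x)}e$. By \eqref{eq:key} and \eqref{eq:trivial},
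\[
\int_{B_r(x)}h|\nabla_b\nu|\leq\|\eps^{-1}h\|_{L^2(B_r(x))}\|\eps\nabla_b\nu\|_{L^2(\Omega')}\leq C\mathcal E^{1/2}.
\]
For the other term, take $\eta\in C_c^\infty(B_{2r}(x))$ with $0\leq\eta\leq1$, $\eta=1$ on $B_r(x)$ and $|d\eta|\leq C/r$. Apply \eqref{eq:defect} with $\psi=\eta h$, followed by Cauchy--Schwarz and \eqref{eq:key}. Since $hf\leq e$, this gives
\[
\int\eta h\,\mathcal S\leq C\Big(\int\eps^2|d(\eta h)|^2+\eta^2h^2\Big)^{1/2}+C\eps^2\leq C\eps\Big(1+\frac\eps r\Big)\mathcal E^{1/2}+C\eps^2,
\]
where the last step uses \eqref{eq:trivial}. Divide by $\eps$ and add the two estimates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stress}]
Apply \eqref{eq:defect} with a fixed cutoff $\psi$ equal to one on $\Omega'$, and integrate by parts. Theorem~\ref{thm:discrepancy} and the energy bound give
\[
\int_{\Omega'}D\leq\int w\,(\eps^2\Delta\psi-|u|^2\psi)+C\eps\leq C\eps^{1/2}.
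\]
Hence $R\coloneqq|\nabla u|\sqrt D+|w|$ satisfies $\|R\|_{L^1(\Omega')}\leq C\eps^{1/4}$. Theorem~\ref{thm:discrepancy} also gives $\eps^2|f^2-m^2|\leq C|w|$. Since $F^\top F=f^2P$, estimate \eqref{eq:algebra} shows that
\begin{align*}
T-e\,\nu\otimes\nu&=\big(|\nabla u|^2P-2S\big)+\eps^2(m^2-f^2)P=O(R),\\
q-\alpha\nu&=(1-t)w\nu+t'\big(\kappa-|\nabla u|^2\nu\big)=O(R).
\end{align*}
This proves the first assertion.

For the second, let $\Gamma(s)=\int_0^s\big(1-\chi(1-2\tau)\big)\,d\tau$. Use \eqref{eq:field}, \eqref{eq:algebra}, and the relations $t=|u|^2\chi$ and $t'=\chi+|u|^2\chi'$, to get
\[
\Delta\big(\Gamma(h)\big)=(1-\chi)\Delta h+2\chi'|dh|^2=(|u|^2-t)m+(t'-1)|\nabla u|^2+O(R).
\]
On the other hand, $e=|\nabla u|^2+(1-|u|^2)m+\eps^2(f^2-m^2)$. Therefore
\[
\alpha-e=\Delta\big(\Gamma(h)\big)+O(R).
\]
As $|\Gamma(h)|\leq Ch$ and $\|h\|_{L^2}\leq C\eps$, it follows that $\alpha-e\to0$ in distributions. The bound $|\alpha-e|\leq Ce$ extends the convergence to continuous compactly supported test functions.
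\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
For $\delta>0$ let $f_\delta=(f^2+\delta^2)^{1/2}$. Since $|df_\delta|\leq|df|$, the first identity in \eqref{eq:polar} gives
\[
f_\delta\Delta f_\delta=\langle b,\Delta b\rangle+|\nabla b|^2-|df_\delta|^2\geq\langle b,\Delta b\rangle+f^2|\nabla\nu|^2.
\]
Divide by $f_\delta$, integrate against $\psi$, and let $\delta\downarrow0$. The first term on the right converges by dominated convergence, and the second by monotone convergence. Since $\Delta b=0$ almost everywhere on $\{b=0\}$, we obtain
\[
\Delta f\geq\langle\nu,\Delta b\rangle+f|\nabla\nu|^2
\]
in distributions. Multiply by $\eps^2$, subtract $\eps^2\Delta m$, and use \eqref{eq:field}. The result is
\[
\eps^2\Delta w\geq|u|^2w+\mathcal S+\eps^2f\Ric(\nu,\nu),
\]
which implies \eqref{eq:defect}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard}
W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

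\bibitem{AA}
W.~K. Allard and F.~J. Almgren, Jr., \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem{Badran}
M.~Badran, \emph{Stable solutions in the abelian Higgs model}, arXiv:2609.11647 (2026).

\bibitem{BGH}
M.~Badran, M.~A.~M. Guaraco and A.~Halavati, \emph{Integral curvature estimates and geodesic limits for stable abelian Higgs fields}, arXiv:2609.21893 (2026).

\bibitem{BBO}
F.~Bethuel, H.~Brezis and G.~Orlandi, \emph{Asymptotics for the Ginzburg--Landau equation in arbitrary dimensions}, J. Funct. Anal. \textbf{186} (2001), 432--520.

\bibitem{HL}
Q.~Han and F.~Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes~1, Amer. Math. Soc., 2011.

\bibitem{Jin}
X.~Jin, \emph{Stable abelian Yang--Mills--Higgs fields on the round three-sphere}, arXiv:2609.24045 (2026).

\bibitem{LS}
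H.~B. Lawson, Jr. and J.~Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. (2) \textbf{98} (1973), 427--450.

\bibitem{Nash}
J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{PS}
A.~Pigati and D.~Stern, \emph{Minimal submanifolds from the abelian Higgs model}, Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem{Tonegawa}
Y.~Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. \textbf{13} (2005), 439--459.

\bibitem{TW}
Y.~Tonegawa and N.~Wickramasekera, \emph{Stable phase interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew. Math. \textbf{668} (2012), 191--210.

\end{thebibliography}

\end{document}
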